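\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mR}{\mathscr{R}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mJ}{\mathscr{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A characterization of monoids inherently nonfinitely based relative to finite $\mR$-trivial semigroups}
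\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that four explicit identities decide whether a finite $\mR$-trivial monoid lies in a finitely based variety generated by a finite $\mR$-trivial semigroup. The criterion involves a new obstruction, which applies even to monoids that are not strongly nonfinitely based. We also prove that the least order of an $\mR$-trivial semigroup lying in no such variety is nine.
\end{abstract}

\section{The Finite Basis Problem}

This paper describes all finite $\mR$-trivial monoids whose presence in the variety of a finite $\mR$-trivial semigroup forces that semigroup to be nonfinitely based. The description is stated and proved in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Here we fix the vocabulary and review earlier work; Section~\ref{sec:prelim} gathers the facts about finite monoids that we need.

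For the basics of equational logic, see \cite{BS}. Words are denoted by boldface letters, and factors in their decompositions may be empty. The set of variables of $\bw$ is $\alf(\bw)$. A variable is \emph{linear} in $\bw$ if it occurs there once and \emph{repeated} if it occurs more often. A \emph{substitution} replaces variables by nonempty words, while an \emph{evaluation} sends them to elements of a semigroup. Identities are written as $\bu\bumpeq\bv$. An identity of a monoid remains valid if some of its variables are erased. We write $\var S$ for the variety generated by a semigroup $S$. The Finite Basis Problem asks when $S$ is \emph{finitely based}, that is, when finitely many identities define $\var S$.

Let $\mathbf C$ be a class of semigroups. A semigroup $T$ is \emph{inherently nonfinitely based relative to} $\mathbf C$ if no $S\in\mathbf C$ with $T\in\var S$ is finitely based. For the class of semigroups generating locally finite varieties, Mark Sapir \cite{Sa1,Sa2} described all finite $T$ with this property. When $\mathbf C$ is the class of all finite semigroups, $T$ is called \emph{strongly nonfinitely based}.

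Olga Sapir and Volkov \cite[Theorem 3.1]{SV} proved that the 42-element monoid $IC_4$ of partial order preserving and extensive injections of the 4-element chain is inherently nonfinitely based relative to finite $\mR$-trivial semigroups. Their proof uses \emph{sparse} words, in which any two occurrences of a variable are separated by a linear variable. It applies whenever all sparse words are \emph{isoterms}, that is, take part in no nontrivial identity. In \cite[Section 5]{SV} they asked for a characterization of the property, whether the condition on sparse words is necessary, and what the least order of an example is.

Gusev, Sapir, and Volkov \cite[Theorem 8 and Remark 9]{GSV} then showed that a finite monoid for which all sparse words are isoterms is strongly nonfinitely based, and announced a 9-element example due to Gusev. One of Gusev's examples, the 10-element monoid $G_4$, is presented by Hu, Luo, and Volkov \cite[Section 2]{HLV}. These results all rest on the same sufficient condition.

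We give a necessary and sufficient condition for monoids (Theorem~\ref{thm:main}). One half of it is related to sparse words, but the other has a different origin. As a result, the condition of \cite{SV} is not necessary, and the property studied there is strictly weaker than being strongly nonfinitely based (Proposition~\ref{prop:K10}). The question about the least order is settled for all $\mR$-trivial semigroups (Theorem~\ref{thm:nine}).

\section{$\mR$-trivial monoids and their identities}\label{sec:prelim}

Elements $a,b$ of a semigroup are $\mR$-\emph{related}, written $a\mathrel{\mR}b$, if they generate the same right ideal. The semigroup is $\mR$-\emph{trivial} if $\mR$ is the equality. Left and two-sided ideals define $\mL$- and $\mJ$-triviality in the same way. The letter $\omega$ denotes a positive integer such that all $\omega$-th powers in the finite semigroups under consideration are idempotent. The following facts are standard; cf.\ \cite{BF}.

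\begin{lemma}\label{lem:R}
Let $M$ be a finite $\mR$-trivial monoid and $k\ge|M|$.
\begin{itemize}
\item[\rm(a)] If $abc=a$ in $M$, then $ab=a=ac$. Hence $M$ satisfies $\bu^\omega\bv\bumpeq\bu^\omega$ whenever $\alf(\bv)\subseteq\alf(\bu)$.
\item[\rm(b)] If $\bw$ is a product of $k$ words, each containing $x$ and $y$ (possibly $x=y$), then $\varphi(\bw)\in M\varphi(xy)^\omega M$ for every evaluation $\varphi$ in $M$.
\item[\rm(c)] If $x\in\alf(\bu_1)\subseteq\dots\subseteq\alf(\bu_k)$, then $M$ satisfies $\bu_k\cdots\bu_1x\bumpeq\bu_k\cdots\bu_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (a) is immediate. In a product of $k$ factors, two of the $k+1$ initial subproducts have equal values. By (a), this value is fixed under right multiplication by the value of each variable in the next factor. This gives (b) and (c).
\end{proof}

Let $\mathbf E$ be the class of finite semigroups that contain no copy of $R_2^1$, the 2-element right zero semigroup with an identity adjoined. It contains all finite $\mR$-trivial semigroups and all finite groups. The next lemma passes from a semigroup in $\mathbf E$ to its local submonoids, a device also used in \cite{GSV}.

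\begin{lemma}\label{lem:N}
Let $S\in\mathbf E$ be finitely based, and let $M\in\var S$ be a nontrivial finite $\mR$-trivial monoid. There exist a finite monoid $N$ with $M\in\var N$ and an integer $n\ge2$ with the following properties.
\begin{itemize}
\item[\rm(N1)] Let $\varphi$ be an evaluation in $N$, and let $a\in N$ be such that $a\varphi(\bu)\mathrel{\mR}a$. Then $a\varphi(\bv\bw^\omega)=a\varphi(\bv)$ whenever $\alf(\bv\bw)\subseteq\alf(\bu)$. In particular, $N$ satisfies $\bu^\omega\bv\bw^\omega\bumpeq\bu^\omega\bv$ for such words.
\item[\rm(N2)] The sides of each identity of $N$ are connected by a sequence of \emph{steps} $\vartheta(\bu)\to\vartheta(\bv)$, where $\vartheta$ is a substitution and $\bu\bumpeq\bv$ is an identity of $N$ in fewer than $n$ variables.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the direct product of the monoids $fSf$ over all idempotents $f\in S$. Take an identity of $N$ and replace each variable $x$ by $z^\omega xz^\omega$, where $z$ is new. The result holds in $S$, hence in $M$, and erasing $z$ shows that the original identity holds in $M$. Next, deduce the modified identity from a finite basis of $S$ and erase $z$ throughout the deduction. In each application of a basic identity, regard the left and right multipliers as images of two more variables, and erase the variables whose images are empty. This gives (N2).

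The Brandt monoid $B_2^1$ lies in no finitely based locally finite variety \cite[Corollary 6.1]{Sa1}, so $B_2^1\notin\var S$. By \cite[Corollary 5]{GSV}, in each $T=fSf$ the $\mathscr D$-classes containing idempotents are subsemigroups. Consequently, for an idempotent $e\in T$, the $\mR$-class of $e$ is a union of groups and contains $eb$ whenever $e\in TbT$; see \cite[Proposition 2]{GSV}. Two $\mR$-related idempotents would form $R_2^1$ together with $f$, so this class is a single group $H$. The elements $b\in T$ with $eb\in H$ form a submonoid, and any two of them satisfy $ebc^\omega=eb(ec)^\omega=eb$. If $a\varphi(\bu)d=a$ in $T$, then $a=ae$ for $e=(\varphi(\bu)d)^\omega$, and the values of all variables of $\bu$ lie in that submonoid. Thus (N1) holds in every $T$, and so in $N$.
\end{proof}

\section{Main result}\label{sec:main}

Consider the following identities:
\begin{align}
x^\omega t\,x\,sx^\omega&\bumpeq x^\omega t\,x^2\,sx^\omega,\tag{I}\\
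(xy)^\omega t\,xy\,sx^\omega&\bumpeq(xy)^\omega t\,yx\,sx^\omega,\tag{C}\\
(xy)^\omega t\,x^\omega y\,sx&\bumpeq(xy)^\omega t\,x^\omega yx\,sx,\tag{P}\\
tx^\omega&\bumpeq x\,tx^\omega.\tag{F}
\end{align}
They say that in suitable contexts $x$ is idempotent, commutes with $y$, passes $y$, or can be put in front.

\begin{theorem}\label{thm:main}
For a finite $\mR$-trivial monoid $M$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $M$ is inherently nonfinitely based relative to finite $\mR$-trivial semigroups;
\item[\rm(b)] $M$ is inherently nonfinitely based relative to $\mathbf E$;
\item[\rm(c)] $M$ violates both \textup{(I)} and \textup{(C)}, or $M$ violates both \textup{(P)} and \textup{(F)}.
\end{itemize}
\end{theorem}

In particular, (a) can be tested in polynomial time from the multiplication table. We first treat the two obstructions in (c), and then construct finitely based varieties containing all the remaining monoids.

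\subsection{The first obstruction}

Here we adapt the construction of \cite[Section 3]{SV}.

\begin{proposition}\label{prop:IC}
A finite $\mR$-trivial monoid $M$ that violates \textup{(I)} and \textup{(C)} is inherently nonfinitely based relative to $\mathbf E$.
\end{proposition}

\begin{proof}
Otherwise, take $N$ and $n$ from Lemma~\ref{lem:N}. Let $\bp_0=x$, and obtain $\bp_j$ from $\bp_{j-1}$ by inserting $n$ new variables after each variable. Put $\bw=\bp_{|N|}\cdots\bp_1$. Under any evaluation in $N$, some factor $\bp_j$ leaves the $\mR$-class of the preceding product unchanged. So $N$ satisfies $\bw\bumpeq\bw x^\omega$ by (N1). By (N2), $\bw=\vartheta(\bu)$ for some nontrivial identity $\bu\bumpeq\bv$ of $M$ in fewer than $n$ variables.

Each non-last occurrence of a variable in $\bw$ is immediately followed by the last occurrences of $n$ other variables. Hence $\vartheta$ sends repeated variables of $\bu$ to single variables. Call a maximal factor consisting of repeated variables a \emph{block}. As $|\alf(\bu)|<n$, a non-last occurrence in a block of $\bu$ can be followed in this block only by last occurrences of other variables. Thus each block of $\bu$ consists of distinct variables and has at most one non-last occurrence.

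Multiplying by new variables, we may assume that $\bu$ and $\bv$ begin with the same linear variable and end with the same linear variable. The monoid $M$ is neither idempotent nor commutative, so $\bu$ and $\bv$ have the same linear variables in the same order. Let $t,s$ be two consecutive ones. Suppose that $x$ occurs between them $i$ times in $\bu$ and $j\ne i$ times in $\bv$. Then $M$ satisfies $x^\omega tx^isx^\omega\bumpeq x^\omega tx^jsx^\omega$. Since $i\le1$, substituting the words $tx^h$ for $t$ shows that any positive middle exponent can be increased by $|j-i|$. So it can be replaced by $\omega$, and (I) holds, a contradiction.

Thus $\bv$ arises from $\bu$ by permuting variables within blocks. Take $x,y$ that appear in opposite orders between some consecutive $t$ and $s$, with $y$ not occurring after $s$. Erase all variables except $x,y,t,s$, and multiply by $(xy)^\omega$ on the left and by $x^\omega$ on the right. By Lemma~\ref{lem:R}(a), we get (C), again a contradiction.
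\end{proof}

\subsection{The second obstruction}

Throughout this subsection, $M$ is a finite $\mR$-trivial monoid violating (P) and (F).

\begin{lemma}\label{lem:inv}
The monoid $M$ violates $x^\omega tx\bumpeq x^\omega tx^2$. If $M$ satisfies $\bu\bumpeq\bv$ and $t$ is linear in $\bu$, then $t$ is linear in $\bv$. Writing $\bu=\bu't\bu''$ and $\bv=\bv't\bv''$, we have:
\begin{itemize}
\item[\rm(a)] $\alf(\bu')=\alf(\bv')$;
\item[\rm(b)] $\alf(\bu'')=\alf(\bv'')$, and the words $\bu''$ and $\bv''$ have the same linear variables in the same order;
\item[\rm(c)] if $s$ is linear in $\bu$, and erasing all but three variables $y,z,s$ turns $\bu''$ into $z^iysz$, then $z$ does not occur between $y$ and $s$ in $\bv''$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity $x^\omega tx\bumpeq x^\omega tx^2$ implies $x^\omega tx\bumpeq x^\omega tx^\omega$. Substituting $x^\omega y$ for $x$ and multiplying by $(xy)^\omega$ on the left, we get $(xy)^\omega tx^\omega y\bumpeq(xy)^\omega t(x^\omega y)^\omega$ in $M$. Similarly, $(xy)^\omega txy\bumpeq(xy)^\omega tyx$ yields $(xy)^\omega tx^\omega y\bumpeq(xy)^\omega tyx^\omega$. In both cases the right-hand side absorbs $x$ on the right, which gives (P). So $M$ violates
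\begin{equation}\label{eq:two}
x^\omega tx\bumpeq x^\omega tx^2\quad\text{and}\quad(xy)^\omega txy\bumpeq(xy)^\omega tyx.
\end{equation}
In particular, $M$ satisfies no identity $x\bumpeq x^j$ with $j\ne1$, whence $t$ is linear in $\bv$.

If (a) fails, erasing variables and multiplying by $x^\omega$ gives $tx^\omega\bumpeq x^jtx^\omega$ with $j\ge1$. Then $tx^\omega\bumpeq x^\omega tx^\omega$ holds, and so does (F).

If (b) fails, we get in the same way either $x^\omega tx^i\bumpeq x^\omega tx^j$ with $i\le1$ and $i<j$, which implies the first identity in \eqref{eq:two}, or the second identity in \eqref{eq:two}.

If (c) fails, then by (b) the same erasure turns $\bv''$ into $z^{i'}yz^jsz$ with $j\ge1$. Keep only $t,y,z,s$ in $\bu\bumpeq\bv$, substitute $tz^\omega$ for $t$, and multiply by $(zy)^\omega$ on the left. We get $\bw_0\bumpeq\bw_j$, where $\bw_h=(zy)^\omega tz^\omega yz^hsz$. Substituting $z^hs$ for $s$ gives $\bw_h\bumpeq\bw_{h+j}$ for all $h$. Hence $\bw_0\bumpeq\bw_\omega\bumpeq\bw_1$, which is (P).
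\end{proof}

\begin{proposition}\label{prop:PF}
The monoid $M$ is inherently nonfinitely based relative to $\mathbf E$.
\end{proposition}

Suppose not, and take $N$ and $n$ from Lemma~\ref{lem:N}. We use (N2) repeatedly to produce arbitrarily long chains of principal right ideals in $N$.

Fix a variable $x$. An evaluation $\varphi$ in $N$ is \emph{bad} for a word $\bw$ if $\varphi(\bw x^\omega)\ne\varphi(\bw)$. A word without bad evaluations is \emph{stable}. Stability is preserved by identities of $N$ and by substitutions that fix $x$. A \emph{frame} is a word with a decomposition
\[
\bw=\bp\,\be\,s\,\bff z\,\bq,\qquad \be=(\bff z)^\omega,
\]
in which $s$ is linear, $\bff$ is empty or an $\omega$-th power, $z\notin\alf(\bff)$, $x\in\alf(\be)$, and each variable outside $\alf(\bff)$ occurs at most once in $z\bq$. Using new variables $t_i,y_i$, put
\begin{equation}\label{eq:wj}
\bw_j=\bp\,\be\,t_0(\be y_1)^\omega t_1\cdots(\be y_j)^\omega t_j\,\be\,y_j\cdots y_1\,\bff z\,\bq\qquad(j\ge0).
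\end{equation}
Each $\bw_j$ results from $\bw$ by substituting a word for $s$. For $j\ge1$ it is again a frame, with $t_j,\be,y_j$ in the roles of $s,\bff,z$.

\begin{lemma}\label{lem:corridor}
If $\bw$ is a frame and $\bw_n$ is stable, then $\bw$ is stable.
\end{lemma}

\begin{proof}
Connect $\bw_n$ to $\bw_nx^\omega$ by steps as in (N2). Lemma~\ref{lem:inv}(a,b) gives the following information about every word $\br$ in this sequence. The variables $t_0,\dots,t_n$ are linear and appear in this order. All non-last occurrences of $y_i$ lie between $t_{i-1}$ and $t_i$. Finally,
\begin{equation}\label{eq:r}
\br=\ba\,t_n\,\bg_ny_n\bg_{n-1}\cdots\bg_1y_1\bg_0,
\end{equation}
where $\alf(\bg_i)\subseteq\alf(\be)$ for $i\ge1$, and no $t_i$ or $y_i$ occurs in $\bg_0$. Call $\br$ \emph{tame} if $z$ occurs once in $\bg_0$ and does not occur in $\bg_1,\dots,\bg_{n-1}$. Put $\br^*=\ba^\circ\be s\bff\bg_0$, where $\ba^\circ$ is $\ba$ with all $t_i$ and $y_i$ erased.

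Consider a step $\br=\vartheta(\bu)\to\br'=\vartheta(\bv)$ with $\br$ tame.

\emph{Step 1. One of the last occurrences of $y_1,\dots,y_{n-1}$ can be renamed.}
Each $y_i$ displayed in \eqref{eq:r} lies in the image of the last occurrence of some variable of $\bu$. Since $|\alf(\bu)|<n$, two of them, $y_i$ and $y_j$ with $j<i$, lie in the image of the same variable $c$. If $c$ were repeated, its first occurrence would produce non-last occurrences of $y_i$ and $y_j$ with none of $t_0,\dots,t_n$ between them. So $c$ is linear in $\bu$, and hence in $\bv$. Replace this $y_j$ by $s$ in $\vartheta(c)$. We obtain an identity $\tilde\br\bumpeq\tilde\br'$ of $N$. By Lemma~\ref{lem:inv}(b), $s$ follows $t_n$ in $\tilde\br'$. Thus $\tilde\br$ and $\tilde\br'$ are $\br$ and $\br'$ with the last $y_j$ renamed to $s$.

\emph{Step 2. The word $\br'$ is tame.}
By Lemma~\ref{lem:inv}(b) with $s$ in the role of $t$, exactly one $z$ follows $s$ in $\tilde\br'$, and it comes after the last occurrences of $y_{j-1},\dots,y_1$. By Lemma~\ref{lem:inv}(c) with $t_n,y_n$ in the roles of $t,y$, there is no $z$ between the last $y_n$ and $s$.

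\emph{Step 3. The word $\br^*$ is stable if and only if $(\br')^*$ is.}
In $\tilde\br\bumpeq\tilde\br'$, erase all $y_i$ and $t_0,\dots,t_{n-1}$, and substitute $\be$ for $t_n$ and $s\bff$ for $s$. The left-hand side becomes
\[
\hat\br=\ba^\circ\be\bg\,s\,\bff\bh\,\bg_0,\qquad\bg=\bg_n\cdots\bg_j,\quad\bh=\bg_{j-1}\cdots\bg_1.
\]
Here $\alf(\bg)\subseteq\alf(\be)$ and, by tameness, $\alf(\bh)\subseteq\alf(\bff)$. Modulo the identities in (N1), the substitution $s\mapsto\bg s\bff\bh$ turns $\br^*$ into $\hat\br$, and $s\mapsto\bg^{\omega-1}s\bff\bh^{\omega-1}$ turns $\hat\br$ into $\br^*$. So these two words are stable or unstable together. The same applies to the right-hand side, which proves the claim.

The word $\bw_n$ is tame, so Steps 2 and 3 apply along the whole sequence. The word $(\bw_nx^\omega)^*$ ends with $x^\omega$ and is therefore stable. Hence $\bw_n^*$ is stable, and $N$ satisfies $\bw_n^*\bumpeq\bw$.
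\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PF}]
Call the occurrence of $y$ in $\ba y\bb$ a \emph{drop} for $\varphi$ if $\varphi(\ba y)$ and $\varphi(\ba)$ are not $\mR$-related. A word has fewer than $|N|$ drops for each $\varphi$. We reach a contradiction by proving the following for all $i\ge1$: \emph{there is an unstable frame with $i$ marked occurrences in its suffix $z\bq$, the initial $z$ among them, that are drops for every bad evaluation.}

For $i=1$ take $x^\omega sx$ and mark its last $x$. This frame is unstable by Lemma~\ref{lem:inv}. By (N1), an evaluation for which the last $x$ is not a drop is not bad.

Let $\bw$ be such a frame for some $i$. A bad evaluation for $\bw_j$ induces one for $\bw$, so the marked occurrences are drops for every bad evaluation of $\bw_j$. In $\bw_0=\bp\be t_0\be\bff z\bq$, the marked $z$ is never a drop because $\be=(\bff z)^\omega$. So $\bw_0$ is stable, while $\bw_n$ is unstable by Lemma~\ref{lem:corridor}. Choose $j\ge1$ such that $\bw_{j-1}$ is stable and $\bw_j$ is not.

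Let $\varphi$ be bad for $\bw_j$, and suppose that the last $y_j$ is not a drop. Let $a$ be the value of the prefix preceding it. Then $a\varphi(\be y_j)=a\varphi(y_j)\mathrel{\mR}a$, and (N1) gives $a\varphi(y_j\be)=a\varphi(y_j)$. Thus $\varphi(\bw_j)$ equals the value of the word obtained from $\bw_{j-1}$ by the substitution
\[
t_{j-1}\mapsto t_{j-1}(\be y_j)^\omega t_j\,\be y_j.
\]
That word is stable, a contradiction. So we may mark the last $y_j$ as well, and $\bw_j$ is the required frame for $i+1$.
\end{proof}

\subsection{Tools for constructing varieties}

We specify varieties by fully invariant congruences $\sim$ on the semigroup of nonempty words. For a finite set $E$ of variables, let $\pi_E$ be a substitution that fixes $E$ pointwise and sends all other variables to one variable outside $E$.

\begin{lemma}\label{lem:fg}
The variety specified by $\sim$ is generated by a finite $\mR$-trivial semigroup provided that, for some $m$ and $d$,
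\begin{itemize}
\item[\rm(V1)] $\br x\sim\br$ whenever $\br=\br_1\cdots\br_m$ and $x\in\alf(\br_1)=\dots=\alf(\br_m)$;
\item[\rm(V2)] $\bu\sim\bv$ whenever $\pi_E(\bu)\sim\pi_E(\bv)$ for all $E$ with $|E|\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
By (V2), the variety is generated by its free semigroup $T$ of rank $d+1$. Consider words with no factor $\br x$ as in (V1). If those in fewer than $i$ variables are shorter than $L$, then those in $i$ variables have length at most $mL$. By induction on $i$, the semigroup $T$ is finite. If $a=abc$ in $T$, then $a=a(bc)^m=a(bc)^mb=ab$. So $T$ is $\mR$-trivial.
\end{proof}

We write $\bp|\bq$ for the \emph{cut} of the word $\bp\bq$ after its prefix $\bp$. An \emph{insertion rule} assigns to each cut of a nonempty word a set $B(\bp|\bq)$ of \emph{active} variables, subject to four conditions.
\begin{itemize}
\item[(R1)] If $x\in B(\bp|\bq)$, then $\alf(\vartheta(x))\subseteq B(\ba\vartheta(\bp)|\vartheta(\bq)\bb)$ for all substitutions $\vartheta$ and all words $\ba,\bb$.
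\item[(R2)] If $x\in B(\bp|\bq)$, then every cut of $\bp x\bq$ has the same active variables as the cut of $\bp\bq$ obtained by removing this $x$.
\item[(R3)] If $x\in B(\bp|x\bq)$, then $x\in B(\bp x|\bq)$.
\item[(R4)] There is a constant $d$ such that, whenever $x\notin B(\bp|\bq)$, some set $D\ni x$ with $|D|\le d$ satisfies $x\notin B(\pi_E(\bp)|\pi_E(\bq))$ for all finite $E\supseteq D$.
\end{itemize}
The induction on the common prefix in the next proof is borrowed from Simon's treatment of piecewise testable languages \cite{Si}.

\begin{lemma}\label{lem:ins}
Given an insertion rule, the pairs $(\bp\bq,\bp x\bq)$ with $x\in B(\bp|\bq)$ generate an equivalence $\sim$ that is a fully invariant congruence satisfying \textup{(V2)}.
\end{lemma}

\begin{proof}
By (R1) and (R2), the variables of $\vartheta(x)$ can be inserted one at a time. So $\sim$ is a fully invariant congruence.

Call the occurrence of $x$ in $\bp x\bq$ \emph{essential} if $x\notin B(\bp|x\bq)$. If it is inessential, then (R2) and (R3) give $B(\bp|x\bq)=B(\bp x|x\bq)=B(\bp x|\bq)$. Thus each word has a \emph{code} $(B_0,x_1,B_1,\dots,x_h,B_h)$, listing its essential occurrences and the sets of active variables between them. By (R2), equivalent words have equal codes. When a word is read from the left and $i$ essential occurrences have been passed, the next variable either belongs to $B_i$, and is inessential, or is the essential $x_{i+1}\notin B_i$. Therefore:
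\begin{itemize}
\item[$(*)$] If $\bp\bq\sim\bp\bq'$, then $B(\bp|\bq)=B(\bp|\bq')$. If moreover $\bq\ne\bq'$ and these words have no nonempty common prefix, then one of them begins with a variable from this set.
\end{itemize}

Suppose $\pi_E(\bu)\sim\pi_E(\bv)$ whenever $|E|\le2d$. Write $\bu=\bp\bq$ and $\bv=\bp\bq'$ with $\bp$ as long as possible, and induct on the total length of $\bq$ and $\bq'$. Let $\bu\ne\bv$. Then $\bq$ begins with a variable from $B(\bp|\bq')$, or $\bq'$ begins with a variable from $B(\bp|\bq)$. Indeed, otherwise we take for $E$ the union of the sets that (R4) provides for the initial variables, and $\pi_E(\bu)\sim\pi_E(\bv)$ contradicts $(*)$. Inserting that variable after $\bp$ in the other word preserves the hypothesis and decreases the induction parameter.
\end{proof}

Our bases will be given by schemes whose side conditions demand a bounded number of occurrences of certain variables. Such a scheme is equivalent to finitely many of its members. To see this, keep the displayed and the demanded occurrences, and replace each nonempty remaining factor by a new variable.

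\subsection{Monoids satisfying (F)}

\begin{proposition}\label{prop:F}
A finite $\mR$-trivial monoid $M$ satisfying \textup{(F)} lies in a finitely based variety generated by a finite $\mR$-trivial semigroup.
\end{proposition}

\begin{proof}
Fix $k\ge|M|$. We define sets $B_j(\bp|\bq)$ recursively, calling the occurrence of $y$ in $\ba y\bb$ \emph{$j$-free} if $y\in B_j(\ba|y\bb)$. The set $B_0(\bp|\bq)$ contains all variables. We let $x\in B_{j+1}(\bp|\bq)$ if $\bp$ has a suffix $\br$, called a \emph{witness}, that consists of $j$-free occurrences and is such that $x$ occurs at least $k$ times in $\br\bq$. By induction, $B_{j+1}\subseteq B_j$. Put $B=B_k$.

Equivalently, $x\in B(\bp|\bq)$ if and only if $\bp$ has suffixes $\br_j=\bs_j\cdots\bs_1$, $0\le j\le k$, with $\br_0$ empty, such that
\begin{equation}\label{eq:nest}
\text{each variable of $\br_{j-1}x$ occurs at least $k$ times in $\br_j\bq$}\qquad(1\le j\le k).
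\end{equation}
Indeed, \eqref{eq:nest} implies by downward induction that $\br_j$ consists of $(k-j)$-free occurrences, so $\br_1$ is a witness for $x$. Conversely, one builds suffixes $\br_j$ of $(k-j)$-free occurrences by extending $\br_{j-1}$ to cover witnesses for $x$ and for all occurrences in $\br_{j-1}$.

Conditions (R1) and (R3) are clear from \eqref{eq:nest}. For (R2), we show by induction on $j\le k$ that inserting an active variable $z$ changes no set $B_j$. Assume this for some $j<k$. Then the original occurrences keep their status, and the new one is $j$-free. So witnesses for $B_{j+1}$ survive the insertion. A witness $\br$ in the longer word survives the removal of the new $z$, unless it is a witness for $z$ and the count falls below $k$. In that case the witness that allowed the insertion starts before $\br$ and reaches at least the start of $\br$. It consists of $(k-1)$-free, hence $j$-free, occurrences, so we may extend $\br$ back to its start.

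For (R4), we find by induction a suitable set $D$ of size at most $j$ for $B_j$. Let $x\notin B_{j+1}(\bp|\bq)$. If $x$ occurs fewer than $k$ times in $\bp\bq$, take $D=\{x\}$. Otherwise, the shortest suffix of $\bp$ that meets the counting requirement contains an occurrence that is not $j$-free. Add $x$ to the set found for that occurrence.

So $B$ is an insertion rule. Its congruence satisfies (V1) with $m=k^2$ by \eqref{eq:nest}, and Lemmas~\ref{lem:fg} and~\ref{lem:ins} apply.

Let $\bz_0$ be empty and $\bz_j=(\bz_{j-1}x)^k\bs_j\bz_{j-1}$. By \eqref{eq:nest}, the variety satisfies
\begin{align}
\bp\bq&\bumpeq\bp x\bq&&\text{if $x$ occurs at least $k$ times in $\bq$},\label{eq:F1}\\
\bz_k&\bumpeq\bz_kx&&\text{for all words $\bs_1,\dots,\bs_k$}.\label{eq:F2}
\end{align}
In \eqref{eq:F2} it suffices to let each $\bs_j$ be a new variable or empty. These identities form a basis. Given \eqref{eq:nest}, use \eqref{eq:F1} to insert $(\bz_{j-1}x)^k$ before each $\bs_j$, both in $\bp\bq$ and in $\bp x\bq$, and then apply \eqref{eq:F2}. Finally, $M$ satisfies \eqref{eq:F1} by (F) and Lemma~\ref{lem:R}(b), and \eqref{eq:F2} by Lemma~\ref{lem:R}(c).
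\end{proof}

\subsection{Monoids satisfying (P)}

Let $M$ be a finite $\mR$-trivial monoid satisfying (P). Choose $k=\omega>|M|$ and put $m=4k$. A pair of variables $x,y$, possibly equal, is \emph{saturated} in $\bp$ if $(xy)^k$ or $(yx)^k$ is a subsequence of $\bp$. The occurrence of $y$ in $\bp y\bq$ is an \emph{$x$-barrier} if the pair $x,y$ is not saturated in $\bp$. If an occurrence is not an $x$-barrier, then its image under a substitution $\vartheta$ contains no $x'$-barrier for any $x'\in\alf(\vartheta(x))$.

By (P) and Lemma~\ref{lem:R}, $M$ satisfies
\begin{gather}
\bp x^my\bq\bumpeq\bp x^myx\bq\quad\text{if $x,y$ is saturated in $\bp x^m$ and $x\in\alf(\bq)$},\label{eq:P1}\\
x^{m+1}\bumpeq x^m,\qquad(xy)^mx\bumpeq(xy)^m\bumpeq(xy)^my.\label{eq:P2}
\end{gather}
These identities imply
\begin{equation}\label{eq:pass}
\bp x^m\br\bq\bumpeq\bp x^m\br x\bq\quad\text{if $\br$ contains no $x$-barrier and $x\in\alf(\bq)$}.
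\end{equation}
Indeed, for $\br=y_1\cdots y_j$ they transform both sides into $\bp x^my_1x^m\cdots y_jx^m\bq$.

If $M$ satisfies (I), then by Lemma~\ref{lem:R}(b) it satisfies the following scheme, in which $z=x$ is allowed:
\begin{equation}\label{eq:I}
\bp zx\bq\bumpeq\bp zx^2\bq\quad
\begin{array}{l}\text{if $z$ occurs at least $k$ times in $\bp$, and $x$ occurs}\\
\text{at least $2k$ times in $\bp z$ and at least $k$ times in $\bq$.}\end{array}
\end{equation}
The variable $z$ is included for the sake of Theorem~\ref{thm:nine}.

\begin{proposition}\label{prop:PI}
Every subsemigroup of $M$ that satisfies \eqref{eq:I} lies in a finitely based variety generated by a finite $\mR$-trivial semigroup.
\end{proposition}

\begin{proof}
Call an occurrence \emph{old} if at least $k$ occurrences of the same variable precede it. An occurrence that is not an $x$-barrier for some $x$ is old. Let $x\in A(\bp|\bq)$ if there is a \emph{witness} $\bp=\ba zx\br$ in which $z$ is old, $x\br$ contains no $x$-barrier, and $x$ occurs at least $k$ times in $\br\bq$. The displayed $x$ is the \emph{source} of the witness. The occurrence of $y$ in $\ba y\bb$ is \emph{loose} if $y\in A(\ba|y\bb)$. Put
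\[
B(\bp|\bq)=A(\bp|\bq)\cap\alf(\bh\bq),
\]
where $\bh$ is the longest suffix of $\bp$ consisting of loose occurrences.

\emph{Step 1. $B$ is an insertion rule.}
Substitutions and multiplications turn witnesses into witnesses and loose occurrences into loose ones. This gives (R1). A witness for $x$ at $\bp|x\bq$ extends to one at $\bp x|\bq$, which gives (R3).

For (R2), insert $y\in B(\bp|\bq)$. We make three observations.

First, the original occurrences keep their status as barriers and as old occurrences. The pair $y,y$ is already saturated in $\bp$. For $x\ne y$, either $x$ follows the last $y$ in $\bp$, and then $x,y$ is saturated in $\bp$, or the insertion merely doubles a $y$ in the subsequence formed by $x$ and $y$.

Second, the new occurrence and its left neighbor are old.

Third, the new $y$ is not an $x$-barrier if it directly follows a factor $x\br$ without $x$-barriers. This is clear if $y$ occurs in $x\br$. Otherwise this $x$ comes after the source for $y$, so it is not a $y$-barrier, and the pair $x,y$ is saturated.

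Hence witnesses survive the insertion. They also survive the removal of the new $y$, except possibly for a witness for $y$ whose source is the new occurrence or precedes it. In that case take as source the earlier of its source and the source that allowed the insertion. So the sets $A$ are unchanged, and the new occurrence is loose. By the definition of $B$, the set of variables that follow any given non-loose occurrence is also unchanged. This proves (R2).

For (R4), let $x\notin A(\bp|\bq)$. If $\bp$ is empty, take $D=\{x\}$. Otherwise take $D=\{x,y\}$, where the last $x$-barrier in $\bp$ is an occurrence of $y$. For $E\supseteq D$, applying $\pi_E$ keeps this occurrence an $x$-barrier and does not affect whether it is old. A source in the image would lie to its right, and would therefore be a source in $\bp$. Now let $x\in A(\bp|\bq)\setminus B(\bp|\bq)$. Then no $x$ follows the last non-loose occurrence of $\bp$, and we add $x$ to the set just found for that occurrence.

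\emph{Step 2. Condition \textup{(V1)} holds.}
In $\br=\br_1\cdots\br_{4k}$, all pairs from $\alf(\br)$ are saturated in $\br_1\cdots\br_{2k}$. Using sources in $\br_{2k+2}$, we see that $\br_{4k}$ consists of loose occurrences and that $x$ is active at the end of $\br$.

By Lemmas~\ref{lem:fg} and~\ref{lem:ins}, the rule $B$ specifies a variety generated by a finite $\mR$-trivial semigroup. The following step completes the proof.

\emph{Step 3. The identities \eqref{eq:P1}, \eqref{eq:P2}, \eqref{eq:I} form a basis of this variety.}
They hold in it: \eqref{eq:P2} follows from (V1), and the other two insert an active variable. For \eqref{eq:P1}, the source is the $(2k+1)$-th $x$ in $x^m$.

Conversely, we deduce $\bp\bq\bumpeq\bp x\bq$ for each $x\in B(\bp|\bq)$. Call an insertion \emph{inner} if $x\in A(\bp|\bq)\cap\alf(\bq)$. To perform it, raise the source to $x^m$ by \eqref{eq:I}, apply \eqref{eq:pass}, and lower the source again.

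In general, write $\bp=\bp'x\br$ with $x\notin\alf(\br)$. If $x\notin\alf(\bq)$, then $x\br$ consists of loose occurrences. We induct on the length of $\br$. If $\br$ is empty, the required identity is an inner insertion at $\bp'|x\bq$. Let $\br=y\br'$. Both $x$ and $y$ have witnesses at the cut after $\bp'$, so inner insertions put $(xy)^m$ at this cut in both $\bp'xy\br'\bq$ and $\bp'xyx\br'\bq$. By \eqref{eq:P2}, we deduce
\[
\bp'xy\br'\bq\bumpeq\bp'xyx\br'\bq.
\]
This is an insertion of an active variable. So, by (R2), the induction hypothesis lets us insert $x$ after $\br'$. The auxiliary $x$ is then removed by reversing an inner insertion.
\end{proof}

\begin{proposition}\label{prop:PC}
If $M$ satisfies \textup{(C)}, then it lies in a finitely based variety generated by a finite $\mR$-trivial semigroup.
\end{proposition}

\begin{proof}
An \emph{$x$-run} is a maximal nonempty set of occurrences of $x$ lying in one factor without $x$-barriers. An occurrence of $x$ is \emph{early} if at least $k$ occurrences of $x$ follow it. A run is \emph{long} if it has at least $k$ early occurrences. An occurrence is \emph{mobile} if it is early or belongs to a long run. Let $\sim$ be generated by two kinds of moves:
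\begin{itemize}
\item \emph{swaps} $\bp xy\bq\to\bp yx\bq$, where $x\ne y$, the pair $x,y$ is saturated in $\bp$, the displayed $x$ is mobile, and either $x\in\alf(\bq)$ or the displayed $y$ is mobile;
\item \emph{doublings} $\bp x\bq\to\bp x^2\bq$, where the displayed $x$ belongs to a long run.
\end{itemize}
Apart from enlarging a long run, the moves preserve barriers, runs, and mobility. In particular, the inverse of a swap has the same side conditions.

\emph{Step 1. The relation $\sim$ is a fully invariant congruence satisfying \textup{(V1)}.}
The side conditions survive multiplication. Apply a substitution $\vartheta$ to a swap. If the displayed $x$ is early, or belongs to a long run, then the same holds for every occurrence in the factor $\vartheta(xy)$ of a variable of $\vartheta(x)$. Likewise for $y$. So $\vartheta(x)$ and $\vartheta(y)$ can be interchanged by swaps. For a doubling, all occurrences in $\vartheta(x)$ belong to long runs, and all pairs of its variables are saturated before it. So we can double each of them and rearrange the result into $\vartheta(x)^2$. In (V1), the same two properties hold for $\br_{2k+1}\cdots\br_{4k}$, so we can double an $x$ there and move it to the end.

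\emph{Step 2. A basis is formed by \eqref{eq:P1}, \eqref{eq:P2}, and the following schemes, in which $x$ occurs at least $k$ times in $\bq$:}
\begin{align}
\bp xy\bq&\bumpeq\bp yx\bq&&\text{if $x,y$ is saturated in $\bp$},\label{eq:C1}\\
\bp x^k\bq&\bumpeq\bp x^{k+1}\bq&&\text{if $x$ occurs at least $2k$ times in $\bp$}.\label{eq:C2}
\end{align}
These two schemes are moves. The last $x$ of $x^m$ always belongs to a long run, so \eqref{eq:P1} is a doubling followed by at most one swap. The identities \eqref{eq:P2} follow from (V1).

Conversely, we deduce all moves. To double the first occurrence of a long run, gather its first $k$ occurrences by \eqref{eq:C1}, apply \eqref{eq:C2}, and move them back. To double another occurrence of the run, raise the first one to $x^m$, apply \eqref{eq:pass}, and lower it again. A swap involving an early occurrence is \eqref{eq:C1}. If $x$ belongs to a long run and $x\in\alf(\bq)$, then doublings, \eqref{eq:P1}, and \eqref{eq:C1} give
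\[
\bp xy\bq\bumpeq\bp x^my\bq\bumpeq\bp x^myx\bq\bumpeq\bp x^myx^k\bq\bumpeq\bp yx^{m+k}\bq\bumpeq\bp yx\bq.
\]
If both $x$ and $y$ belong to long runs, raise both to the power $m+1$ on each side. The swaps already deduced then lead to $\bp(xy)^mxy\bq$ and $\bp(xy)^myx\bq$, which \eqref{eq:P2} identifies.

By (C) and Lemma~\ref{lem:R}, $M$ satisfies this basis. In view of Lemma~\ref{lem:fg}, it remains to verify (V2). Suppose that $\pi_E(\bu)\sim\pi_E(\bv)$ whenever $|E|\le6$.

\emph{Step 3. Matching the occurrences of $\bu$ and $\bv$.}
The occurrences of $x$ in a word split into consecutive \emph{cells}: the first $2k$ occurrences, taken singly, and the runs. For $y\ne x$, erase all variables except $x,y$, split the resulting \emph{projection} into maximal powers of a variable, and number these from the left. If the $i$-th is a power of $x$ and $i\le2k+1$, give its first occurrence the \emph{name} $(y,i)$. For $i\le2k+1$, also give the $i$-th occurrence of $x$ the name $(x,i)$. The $i$-th power, if it is a power of $y$, contains an $x$-barrier exactly when $i\le2k$. So the named occurrences of $x$ are exactly the first occurrences of its cells.

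The \emph{$x$-profile} lists the cells of $x$ in order. For each cell it records the names of its first occurrence, and either the fact that it is a long run or else its size. Doublings preserve profiles. So do swaps, since a swap of $x,y$ comes after at least $2k$ powers in their projection and does not change which occurrences start the first $2k+1$ powers.

The existence of a name $(y,i)$, and its position relative to $(y',i')$, are unaffected by $\pi_E$ when $x,y,y'\in E$. So $\bu$ and $\bv$ have the same sequence of sets of names. Substitutions create no barriers. Hence a cell of $x$ remains a cell under $\pi_E$, and is long in the image exactly when it was long before, provided that $E$ contains $x$, a variable naming this cell, and a variable naming the next cell, if there is one. Thus $\bu$ and $\bv$ have the same profiles.

After doublings, we may assume that corresponding cells have equal sizes. Identify the $i$-th occurrence of each variable in $\bu$ with its $i$-th occurrence in $\bv$. For $x\ne y$, the names now show that the projections of $\bu$ and $\bv$ share their first $2k-1$ powers and the first letter of the next one, as far as these exist.

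\emph{Step 4. Sorting.}
If $\bu\ne\bv$, then $\bu=\bp xy\bq$, where the displayed occurrences appear in the opposite order in $\bv$. By Step 3, the pair $x,y$ is saturated in $\bp$. Suppose that no swap or inverse swap interchanges them. Then one of the two is immobile, and the other is immobile or is the last occurrence of its variable. Choose $E$ with $|E|\le6$ so that both their cells remain cells under $\pi_E$. The same description then holds in $\pi_E(\bu)$.

No long run of a variable contains or follows an immobile occurrence of it. So moves and their inverses keep such an occurrence immobile and keep its number, counted from the right, among the occurrences of its variable. They never interchange it with another immobile occurrence or with a last occurrence. This contradicts $\pi_E(\bu)\sim\pi_E(\bv)$. Hence $\bu\sim\bp yx\bq$, and induction on the number of inversions gives $\bu\sim\bv$.
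\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:IC} and~\ref{prop:PF} show that (c) implies (b), and (b) clearly implies (a). If (c) fails, then $M$ satisfies (F), or (P) and (I), or (P) and (C). So (a) fails by Proposition~\ref{prop:F}, \ref{prop:PI}, or~\ref{prop:PC}, respectively.
\end{proof}

\section{Applications}\label{sec:appl}

Transformations act on the right, and we specify a partial transformation by listing its arrows. A monoid of partial \emph{extensive} transformations of a finite chain, that is, of maps with $i\le i\alpha$, is $\mR$-trivial.

\subsection{Sparse words are not necessary}

Let $K_{10}$ be the submonoid of $IC_4$ generated by
\[
\alpha=\{1{\to}1,\,2{\to}2,\,4{\to}4\},\quad\beta=\{1{\to}1,\,2{\to}3\},\quad\gamma=\{1{\to}2\},\quad\delta=\{3{\to}4\}.
\]
Its elements are $1,\alpha,\beta,\beta^2,\gamma,\gamma\beta,\delta,\beta\delta,\gamma\beta\delta$, and the empty map $0$. Adding the arrow $4{\to}4$ to $\beta$ would give Gusev's strongly nonfinitely based monoid $G_4$ from \cite{HLV}.

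\begin{proposition}\label{prop:K10}
The monoid $K_{10}$ is inherently nonfinitely based relative to $\mathbf E$, but it lies in a finitely based variety generated by a finite $\mL$-trivial semigroup.
\end{proposition}

\begin{proof}
For $(x,y,t,s)=(\alpha,\beta,\gamma,\delta)$, the sides of (P) take the values $\{1{\to}4\}$ and $0$. Since $\delta\alpha=\delta$ and $\alpha\delta=0$, (F) fails too. So Theorem~\ref{thm:main} gives the first claim.

Like $IC_4$, the monoid $K_{10}$ is $\mJ$-trivial. By the dual of Theorem~\ref{thm:main}, it suffices to verify the mirror images of (I) and (P), that is, (I) itself and
\[
xs\,yx^\omega t(yx)^\omega\bumpeq xs\,xyx^\omega t(yx)^\omega.
\]
Idempotents of $K_{10}$ commute, so the sides agree if $x$, respectively both $x$ and $y$, take idempotent values. Non-idempotents of $K_{10}$ fix no point other than $1$. Hence in the remaining cases the final factor $x^\omega$ or $(yx)^\omega$ has the value $\beta^2$ or $0$. Both sides then equal $\beta^2$ if the values of all their variables fix $1$, and $0$ otherwise.
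\end{proof}

The first claim contains \cite[Theorem 3.1]{SV}. The second shows that $K_{10}$ is not strongly nonfinitely based. By \cite[Remark 9]{GSV}, some sparse word is therefore not an isoterm for $K_{10}$.

\subsection{The least order}

\begin{theorem}\label{thm:nine}
The least order of an $\mR$-trivial semigroup that is inherently nonfinitely based relative to finite $\mR$-trivial semigroups is $9$.
\end{theorem}

The new part is the lower bound. The example below may well coincide with the 9-element monoid of Gusev announced in \cite{GSV}.

\begin{lemma}\label{lem:ten}
A finite $\mR$-trivial monoid $M$ that violates \textup{(P)} has at least $10$ elements.
\end{lemma}

\begin{proof}
Let $x,y,t,s\in M$ violate (P). Put
\[
f=x^\omega,\quad h=fy,\quad e=h^\omega,\quad r=sx,\quad a=etf,\quad b=ah,\quad c=br,\quad d=bxr.
\]
Since $(xy)^\omega e=(xy)^\omega$, we have $c\ne d$. Hence $bx\ne b$, and $c,d\ne b$ by Lemma~\ref{lem:R}(a). As $ax=a$, we get $b\ne a$, and as $eh=e$, we get $a\ne e$. By $\mR$-triviality, $a,b,c,d$ are distinct elements of $eM\setminus\{e\}$.

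The elements $u=1,f,h,hx$ satisfy $eu=e$, so they differ from $a,b,c,d$. They are distinct because $f\ne1$ and $a=af$, $ah$, $ahx$ are distinct. All these elements except $1$ lie in $fM$. Since $xr\ne r$ and $br\ne b$, the element $r$ lies outside $fM\cup\{1\}$. This gives nine elements.

Suppose there are no others. Then $hM\subseteq\{h,hx,a,b,c,d\}$. As $ex=e$ and $hx\ne h$, we must have $e=hx$. Further, $hr\ne h$ because $c\ne b$, so $hr\in eM$. Thus $hr=ehr=er=hxr$, whence $c=d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
The extensive maps
\[
\xi=\{1{\to}1,\,2{\to}3,\,4{\to}4\},\quad\eta=\{1{\to}1,\,3{\to}4,\,4{\to}4\},\quad\gamma=\{1{\to}2\}
\]
generate the 9-element monoid $\{1,\xi,\xi^2,\eta,\xi\eta,\gamma,\gamma\xi,\gamma\xi\eta,0\}$. It violates (I) at $(x,t,s)=(\xi,\gamma,\eta)$ and (C) at $(x,y,t,s)=(\xi,\eta,\gamma,1)$. So Theorem~\ref{thm:main} applies to it.

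Now let $S$ be $\mR$-trivial with $|S|\le8$, and let $M$ be $S$ with a new identity element adjoined. By Lemma~\ref{lem:ten}, $M$ satisfies (P). By Proposition~\ref{prop:PI}, it suffices to show that $S$ satisfies \eqref{eq:I}.

Suppose that an evaluation in $S$ violates \eqref{eq:I}. Denote the values of $x,z$ by the same letters, and put $f=x^\omega$. By Lemma~\ref{lem:R}(b), the values of $\bp$ and $\bq$ have the forms $p_1fp_2$ and $q_1fq_2$. For $g=fp_2z$ and $r=q_1f$, the elements $c=gxr$ and $d=gx^2r$ differ. Note that $fM=\{u\mid xu=u\}$ and $Mf=\{u\mid ux=u\}$. It follows that
\begin{itemize}
\item $1,x$ are distinct and lie in neither set;
\item $r,xr$ are distinct and lie in $Mf$ only;
\item $g,gx$ are distinct and lie in $fM$ only;
\item $f,c,d$ lie in both, and are distinct since $f\notin gM$ by $\mR$-triviality.
\end{itemize}
These nine elements exhaust $M$. Since $z\in S$ and $g=fp_2z\notin Mf$, we have $z\in\{x,g,gx\}$. No element of $fM=\{f,g,gx,c,d\}$ gives $g$ when multiplied by $x$ on the right, so $z\ne x$. Thus $z\in gM$ and $fz=z$. From $z^\omega fz=z^\omega$ we get $z^\omega f=z^\omega$, whence $z^\omega\in\{c,d\}$. By $\mR$-triviality, $\{c,d\}$ is a right ideal. So, by Lemma~\ref{lem:R}(b), the value of $\bp z$ lies in $Mz^\omega M\subseteq Mf$. It therefore absorbs $x$ on the right, and the two sides of \eqref{eq:I} have equal values, a contradiction.
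\end{proof}

In particular, the 8-element semigroup $L_4$, the smallest case left open in \cite[Section 5]{SV}, lies in a finitely based variety generated by a finite $\mR$-trivial semigroup.

\subsection{0-Hecke monoids}

The 0-Hecke monoid of a Coxeter matrix $(m_{ij})$ is generated by idempotents $s_i$ subject to the braid relations, which equate the two alternating products of $s_i,s_j$ of length $m_{ij}$. For finite Coxeter groups it is finite and $\mJ$-trivial \cite{DHST}. The Finite Basis Problem was left open in \cite[Section 4.4]{SV} for six connected diagrams. Our criterion handles three of them.

\begin{proposition}
The $0$-Hecke monoids of types $B_3$, $H_3$, and $D_4$ are inherently nonfinitely based relative to $\mathbf E$, and hence nonfinitely based.
\end{proposition}

\begin{proof}
Consider the following maps on $\{1,\dots,8\}$, which fix all points not mentioned:
\[
a\colon1{\to}2,\,7{\to}8;\quad b\colon2{\to}3,\,6{\to}7;\quad c\colon3{\to}4,\,5{\to}6;\quad d\colon3{\to}5,\,4{\to}6.
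\]
They are idempotent, $a,c,d$ commute, and each of these three satisfies the braid relation of length 3 with $b$. These are the relations of type $D_4$. Put $s_1=ad$, $s_2=b$, $s_3=c$. Every alternating product of $s_1,s_2$ of length at least 4 sends $1,2,3,5$ to $5$ and $4,6,7,8$ to $8$. So $s_1,s_2,s_3$ satisfy the relations of types $B_3$ and $H_3$. It suffices to show that the monoid they generate violates (I) and (C).

Let $t=s_1$ and $s=s_1s_2s_1$. For $x=s_3s_2$, the sides of (I) send $1$ to $7$ and $8$. For $x=s_2$ and $y=s_3$, the sides of (C) send $1$ to $8$ and $5$.
\end{proof}

\section{Discussion and future work}

The finite semigroups that lie in finitely based locally finite varieties form a class closed under finite direct products; this follows from \cite{Sa2}. The relative analogue is false. Consider the monoid generated by $\{1{\to}1,\,2{\to}2,\,3{\to}4\}$, $\{1{\to}1,\,2{\to}3\}$, and $\{1{\to}2\}$. It violates (P) when $x,y,t$ take these values and $s=1$. It satisfies (F), because its elements are extensive injections whose fixed points form initial segments. The 2-element left zero semigroup with an identity adjoined violates (F) and satisfies (P) and (I). By Propositions~\ref{prop:F} and~\ref{prop:PI}, each of the two monoids lies in a finitely based variety generated by a finite $\mR$-trivial semigroup. By Theorem~\ref{thm:main}, their direct product does not.

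We have not obtained a characterization for $\mR$-trivial semigroups $S$ without an identity element. Theorem~\ref{thm:main} decides the matter when some monoid $eSe$ satisfies its condition (c), or when $S$ with an identity adjoined does not. Proposition~\ref{prop:PI} covers further cases, enough for Theorem~\ref{thm:nine}. The general case remains open: our proofs of both obstructions depend on erasing variables, which is not available in an arbitrary semigroup.

\end{document}
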